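\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[A short proof of rich ergodicity]{A short proof that ergodic treeable equivalence relations are richly ergodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dai proved that the ergodic subrelations of an ergodic treeable
probability-measure-preserving equivalence relation are dense in its space of
subrelations. That proof rests on the Miller--Tserunyan ergodic hyperfinite
decomposition theorems and on the theory of cost. We give a short proof that
uses neither. The required ergodic subrelations are given by an explicit
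formula and are checked by one limit and one cancellation argument. The same
construction shows that every free ergodic action of a free product of two
nontrivial countable groups has a richly ergodic orbit relation.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a probability-measure-preserving (p.m.p.) countable Borel equivalence
relation on a standard nonatomic probability space $(X,\mu)$. Its full group
$[E]$ consists of the automorphisms of $(X,\mu)$ with graph contained in $E$.
Kechris \cite{K} showed that the set $\mathcal S(E)$ of Borel subequivalence
relations of $E$, taken modulo null sets, is a Polish space for the topology
generated by the functions
\[
 F\longmapsto\mu\{x:(x,Tx)\in F\},\qquad T\in[E].
\]
He called an ergodic $E$ \emph{richly ergodic} if its ergodic subrelations are
dense in $\mathcal S(E)$, and asked which relations have this property. We give
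a new proof of the main theorem of \cite{D}.

\begin{theorem}[Dai]\label{thm:main}
Every ergodic treeable p.m.p.\ countable Borel equivalence relation is richly
ergodic.
\end{theorem}

\subsection*{Previous work}
Kechris proved rich ergodicity for ergodic hyperfinite relations, and for free
mixing actions of free products of infinitely many nontrivial groups (see
\cite{K} and the account in \cite[\S1]{D}). He also gave a criterion: it is
enough to exhaust $E$ by subrelations, each freely independent from some ergodic
subrelation (Lemma~\ref{lem:criterion} below). The difficulty in
Theorem~\ref{thm:main} is to find these ergodic subrelations.

Dai's proof, the only earlier one we know, obtains them from two substantial
theorems of Miller and Tserunyan. One gives an ergodic hyperfinite subgraph
after iterated edge sliding \cite[Theorem~11.1]{MT}. The other is the ergodic
hyperfinite decomposition over an ergodic base \cite[Theorem~6.13]{MT}. The
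latter is applied twice at each stage of the exhaustion, first to an induced
relation and then to an auxiliary relation of infinite cost. These applications
also use the compression formula for cost and Gaboriau's theorem that treeings
attain the cost \cite{G}.

\subsection*{What is new}
We replace all of this by Proposition~\ref{prop:key}. Suppose that $E$ is freely
generated by an aperiodic relation $R$ and a nontrivial involution $\varphi$. We
show that edges of the form
\[
 \bigl(r_nx,\ \varphi t_n\varphi t_n\varphi\,x\bigr)
\]
generate an ergodic relation that is freely independent from $R$. Here the
$r_n$ run through a group generating $R$, and the $t_n$ are Poincar\'e return
maps. The relation $R$ need not be ergodic. So we never have to find an ergodic
subgraph of the treeing: an aperiodic one suffices, and that is elementary.

We reprove Kechris's criterion and the hyperfinite case, so the proof of
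Theorem~\ref{thm:main} uses only the three textbook facts listed in
Section~\ref{sec:prelim}. Since the proposition does not involve treeability, it
also gives the following result, which to our knowledge is new.

\begin{theorem}\label{thm:free}
Let $E=P*Q$ be an ergodic p.m.p.\ countable Borel equivalence relation, where
$P$ is aperiodic and $Q$ is not almost everywhere the equality relation. Then
$E$ is richly ergodic.
\end{theorem}

The plan of withholding a few edges of the treeing and applying Kechris's
criterion is Dai's. The cancellation argument is Nielsen's classical one.
Perturbing generators to make them free, while keeping them dense in a weaker
topology, is a familiar idea in group theory; compare \cite{MS}.

\section{Conventions}\label{sec:prelim}

All sets, maps and graphs are Borel, and we discard $E$-invariant null sets
without comment. We write $E_G$ for the connectedness relation of a graph $G$,
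$E_T$ for the orbit relation of an automorphism $T$, and $R\vee S$ for the
equivalence relation generated by $R$ and $S$. A \emph{treeing} of $E$ is an
acyclic graph $G$ with $E_G=E$, and $E$ is \emph{treeable} if it has one. A
relation is \emph{finite} if its classes are finite, \emph{aperiodic} if they
are infinite, and \emph{hyperfinite} if it is an increasing union of finite
relations. By dominated convergence, $F_n\to F$ in $\mathcal S(E)$ whenever
$1_{F_n}\to1_F$ pointwise on $E$.

We use the following standard facts; see \cite{KM} for (a) and (c).
\begin{enumerate}
\item[(a)] (Lusin--Novikov, Feldman--Moore.) From a Borel family of nonempty
countable sets one can choose points in a Borel way. Every countable Borel
equivalence relation is the union of the graphs of countably many Borel
involutions.
\item[(b)] (Poincar\'e recurrence.) The first-return map of a p.m.p.\
automorphism to a set $C$ is, modulo null sets, a measure-preserving bijection
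of $C$.
\item[(c)] (Dye.) Every hyperfinite p.m.p.\ relation is generated by one
automorphism. Any two ergodic hyperfinite p.m.p.\ relations on standard
nonatomic probability spaces are isomorphic.
\end{enumerate}

Let $R,S$ be equivalence relations on $X$. A \emph{reduced $(R,S)$-walk} is a
sequence $x_0,\dots,x_m$, with $m\ge1$ and $x_i\ne x_{i+1}$, whose steps
$(x_i,x_{i+1})$ lie alternately in $R$ and in $S$, starting with either. We say
that $R$ and $S$ are \emph{freely independent}, written $R\perp S$, if no such
walk is closed. We write $E=R*S$ if moreover $E=R\vee S$. Note that
\begin{equation}\label{eq:walk}
\begin{gathered}
\text{if $R\perp S$, then the endpoints of a reduced $(R,S)$-walk}\\
\text{containing an $S$-step are not $R$-related.}
\end{gathered}
\end{equation}
Indeed, suppose they are, and delete the initial and final $R$-steps, if any.
The remaining walk is either closed or can be closed up by one $R$-step.

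\section{The construction}

\begin{proposition}\label{prop:key}
Let $E=R*E_\varphi$ be ergodic, where $\varphi\in[E]$ is an involution whose
support $D=\{x:\varphi x\ne x\}$ has positive measure. Suppose that some
$\tau\in[R]$ has only infinite orbits. Then there is an ergodic
$S\in\mathcal S(E)$ with $R\perp S$.
\end{proposition}

\begin{proof}
Choose successively finer finite partitions $\mathcal P_1,\mathcal P_2,\dots$ of
$D$ that generate its Borel sets. Replacing $\mathcal P_n$ by its common
refinement with $\varphi\mathcal P_n$, we may assume that $\varphi$ permutes the
cells of $\mathcal P_n$. For $x\in D$, let
\[
 t_nx=\text{the $n$th point of $\tau x,\tau^2x,\dots$ that lies in the
 $\mathcal P_n$-cell of $x$}.
\]
On each cell, $t_n$ is the $n$th power of the first-return map. So $t_n$ is a
measure-preserving bijection of $D$ that preserves each cell of $\mathcal P_n$
and has graph in $R$. Since the partitions get finer, $t_nx=\tau^{k_n(x)}x$ with
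$0<k_1(x)<k_2(x)<\cdots$. Hence, for $\delta,\varepsilon\in\{1,-1\}$,
\begin{equation}\label{eq:nofix}
 t_m^{\delta}t_n^{\varepsilon}\text{ has no fixed point, unless $m=n$ and
 $\delta=-\varepsilon$.}
\end{equation}
Indeed, if the signs agree, both maps move points in the same direction along
the $\tau$-orbit. If they differ, a fixed point gives $t_my=t_ny$ for some $y$,
and so $m=n$.

By (a), $R$ is the orbit relation of a countable group $\Gamma\le[R]$. Let
$r_1,r_2,\dots$ list $\Gamma$, with each element occurring infinitely often. Put
\[
 w_n=\varphi\,t_n\,\varphi\,t_n\,\varphi\colon D\to D,
\]
and let $S\subseteq E$ be the equivalence relation on $X$ generated by the edges
\[
 e(n,x)=(r_nx,\ w_nx),\qquad n\ge1,\ x\in D.
\]

\smallskip
\emph{$S$ is ergodic.} For $x\in D$, the points $w_nx$ and
$\varphi^3x=\varphi x$ lie in the same cell of $\mathcal P_n$. So if $f$ is
$\mathcal P_m$-measurable, then $f\circ w_n=f\circ\varphi$ on $D$ for all
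$n\ge m$. Such functions are dense in $L^1(D)$ and all the maps preserve
measure. Therefore $f\circ w_n\to f\circ\varphi$ in $L^1(D)$ for every
$f\in L^1(D)$.

Now let $f$ be the indicator of an $S$-invariant subset of $X$. Then
$f(r_nx)=f(w_nx)$ for $x\in D$. Fix $r\in\Gamma$, and let $n\to\infty$ through
the indices with $r_n=r$. We obtain
\[
 f(rx)=f(\varphi x)\qquad\text{for all $r\in\Gamma$ and almost all $x\in D$.}
\]
Thus $f$ is $R$-invariant almost everywhere on $\Gamma D$, and the case $r=1$
shows that $f$ is $\varphi$-invariant. The set $\Gamma D$ is $R$-invariant, and
it is $\varphi$-invariant because it contains the support of $\varphi$. It is
therefore conull. So $f$ is $E$-invariant, and hence almost everywhere constant.

\smallskip
\emph{$R\perp S$.} Suppose there is a closed reduced $(R,S)$-walk. It must
contain an $S$-step. Replace each $S$-step by a shortest path of edges $e(n,x)$.
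This gives a sequence $e_1,\dots,e_\ell$ of edges, $\ell\ge1$, each traversed
forwards or backwards. The end of $e_i$ is $R$-related to the start of
$e_{i+1}$ for $i<\ell$, and the end of $e_\ell$ is $R$-related to the start of
$e_1$. Moreover, $e_{i+1}$ is never $e_i$ reversed. Within one $S$-step this
holds by minimality, and across an $R$-step it holds because that step has
distinct endpoints.

Replace each edge $e(n,x)$ in the sequence by the five-step \emph{block}
\[
 x\xrightarrow{\ \varphi\ }\cdot\xrightarrow{\ t_n\ }\cdot
 \xrightarrow{\ \varphi\ }\cdot\xrightarrow{\ t_n\ }\cdot
 \xrightarrow{\ \varphi\ }w_nx,
\]
traversed in the same direction as the edge. Each block is a reduced
$(R,E_\varphi)$-walk in $D$. Say that the $i$th block goes from $a_i$ to $b_i$
by applying $\varphi,u_i,\varphi,u_i,\varphi$, where
$u_i=t_{n_i}^{\varepsilon_i}$ and the sign $\varepsilon_i$ records the
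direction. Since $x\mathrel R r_nx$, the $R$-classes of the endpoints have not
changed. Thus $b_i\mathrel R a_{i+1}$ for $i<\ell$, and
$b_\ell\mathrel R a_1$.

For each $i<\ell$, join block $i$ to block $i+1$ as follows.
\begin{itemize}
\item If $b_i\ne a_{i+1}$, insert the $R$-step from $b_i$ to $a_{i+1}$.
\item If $b_i=a_{i+1}$, cancel the two $\varphi$-steps that meet at this point,
and merge the two neighbouring $R$-steps into the single $R$-step $u_{i+1}u_i$.
This step has distinct endpoints. Otherwise \eqref{eq:nofix} gives $n_{i+1}=n_i$
and $\varepsilon_{i+1}=-\varepsilon_i$, which together with $a_{i+1}=b_i$ says
that $e_{i+1}$ is $e_i$ reversed.
\end{itemize}
Each joining affects at most the last two steps of one block and the first two
steps of the next. So the joinings do not interfere with one another, and
\emph{the middle $\varphi$-step of every block survives}. The result is a
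reduced $(R,E_\varphi)$-walk from $a_1$ to $b_\ell$ that contains a
$\varphi$-step. Since $b_\ell\mathrel R a_1$, this contradicts \eqref{eq:walk}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The three lemmas in this section are known, and we include their short proofs.
The first two are due to Kechris \cite{K}, who states the first for relations
$S_n$ generated by one automorphism. The third is folklore.

\begin{lemma}\label{lem:criterion}
Suppose that $E$ is the union of subrelations
$R_1\subseteq R_2\subseteq\cdots$, and that for each $n$ there is an ergodic
$S_n\in\mathcal S(E)$ with $R_n\perp S_n$. Then $E$ is richly ergodic.
\end{lemma}

\begin{proof}
Given $F\in\mathcal S(E)$, put $F_n=(F\cap R_n)\vee S_n$. This relation is
ergodic because it contains $S_n$. Two distinct $F_n$-related points are joined
by a reduced $(F\cap R_n,S_n)$-walk. If they are also $R_n$-related, then by
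\eqref{eq:walk} this walk has no $S_n$-step. Hence $F_n\cap R_n=F\cap R_n$, and
so $1_{F_n}\to1_F$ pointwise on $E$.
\end{proof}

\begin{lemma}\label{lem:hyp}
Every ergodic hyperfinite $E$ is richly ergodic.
\end{lemma}

\begin{proof}
Every subrelation of $E$ is an increasing union of finite ones, so it suffices
to approximate a finite $F\subseteq E$. As in \cite{LM}, we work on a
transversal. Let $s(x)$ be the least point of the $F$-class of $x$ in a fixed
Borel linear order on $X$. By (c), $E=E_T$ for some $T$ isomorphic to a
Bernoulli shift, so that $T^k$ is ergodic for every $k\ge1$. Define
$F_k\subseteq E$ by
\[
 x\mathrel{F_k}y\iff s(x)\mathrel{E_{T^k}}s(y).
\]
The set $s(X)$ meets every $F_k$-class, and on it $F_k$ agrees with $E_{T^k}$.
So $F_k$ is ergodic. Given $(x,y)\in E$, write $s(y)=T^js(x)$. For $k>|j|$ we
have $x\mathrel{F_k}y$ if and only if $j=0$, that is, if and only if
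$x\mathrel Fy$. Thus $F_k\to F$.
\end{proof}

\begin{lemma}\label{lem:forest}
If $E=E_G$ is ergodic, then $G$ has a subgraph $H$ such that $E_H$ is aperiodic
and hyperfinite.
\end{lemma}

\begin{proof}
Choose sets $X=Y_0\supseteq Y_1\supseteq\cdots$ of positive measure with empty
intersection. By ergodicity, we may assume that each meets every $E$-class. We
build graphs $\varnothing=H_0\subseteq H_1\subseteq\cdots\subseteq G$ such that
every $H_n$-component contains exactly one point of $Y_n$.

Given $H_n$, let $d(C)$ be the $G$-distance from an $H_n$-component $C$ to
$Y_{n+1}$. For each $C$ with $d(C)>0$, choose one $G$-edge from $C$ to a
component with smaller $d$. The components are indexed by $Y_n$, so by (a) the
choice can be made Borel. Add the chosen edges to $H_n$ to get $H_{n+1}$.
Following them leads from each $H_n$-component to a unique one with $d=0$. So
every $H_{n+1}$-component contains exactly one point of $Y_{n+1}$.

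Put $H=\bigcup_nH_n$. Invariance of $\mu$ gives
$\int_{Y_n}|[y]_{E_{H_n}}|\,d\mu(y)=1$, so each $E_{H_n}$ is finite almost
everywhere, and $E_H$ is hyperfinite. Each $H$-component meets every $Y_n$, and
is therefore infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be a treeing of $E$, and take $H\subseteq G$ as in
Lemma~\ref{lem:forest}. By (c), $E_H=E_\tau$ for an automorphism $\tau$ with
infinite orbits. If $G=H$ almost everywhere, Lemma~\ref{lem:hyp} applies.

Otherwise, fix a Borel linear order on $X$. By (a), there is an involution
$\iota\in[E]$ such that
\[
 B=\{x: x<\iota x\text{ and }(x,\iota x)\in G\setminus H\}
\]
has positive measure. Choose sets
$B\supseteq B_1\supseteq B_2\supseteq\cdots$ of positive measure with empty
intersection. Let $\varphi_n$ exchange $x$ and $\iota x$ for $x\in B_n$ and fix
all other points. Let $R_n$ be the connectedness relation of the graph obtained
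from $G$ by deleting the edges $\{x,\iota x\}$ with $x\in B_n$.

Since $G$ is acyclic, $E=R_n*E_{\varphi_n}$. No edge of $H$ is deleted, so
$\tau\in[R_n]$. Proposition~\ref{prop:key} therefore gives an ergodic
$S_n\subseteq E$ with $R_n\perp S_n$. Each edge of $G$ is deleted for only
finitely many $n$, so the $R_n$ increase to $E$. By Lemma~\ref{lem:criterion},
$E$ is richly ergodic.
\end{proof}

\section{Free products}

This section is not needed for Theorem~\ref{thm:main}. It uses one more standard
fact \cite[Theorem~3.5]{K10}:
\begin{enumerate}
\item[(d)] The full group of an aperiodic p.m.p.\ relation contains an element
with infinite orbits. The full group of an ergodic one contains an ergodic
element.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:free}]
We split a small involution off $Q$, as in Gaboriau's induction procedure
\cite{G}. By (a), there is an involution $\iota\in[Q]$ such that
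$B=\{x:x<\iota x\}$ has positive measure. Define $B_n$ and $\varphi_n$ as in the
previous proof. Let $Q_n$ agree with $Q$ on $X\setminus B_n$ and have each point
of $B_n$ as a singleton class. Then the $Q_n$ increase to $Q$, and
$Q=Q_n\vee E_{\varphi_n}$.

We have $Q_n\perp E_{\varphi_n}$. Indeed, every $\varphi_n$-step involves a
point of $B_n$, and such a point can occur only at an end of a reduced
$(Q_n,E_{\varphi_n})$-walk. A closed reduced walk would thus have the form
$b,\iota b,\iota b,b$, which is not reduced.

Put $R_n=P\vee Q_n$. Given a reduced $(R_n,E_{\varphi_n})$-walk, expand each
$R_n$-step into a reduced $(P,Q_n)$-walk. Then merge each maximal run of
$Q_n$-steps and $\varphi_n$-steps into one $Q$-step. By the previous paragraph
the result is a reduced $(P,Q)$-walk, so it is not closed. Hence
$E=R_n*E_{\varphi_n}$.

The $R_n$ increase to $E$, and by (d) the group $[P]\subseteq[R_n]$ contains an
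element with infinite orbits. Now apply Proposition~\ref{prop:key} and
Lemma~\ref{lem:criterion}.
\end{proof}

The following corollary extends Kechris's result on free products. It needs
neither mixing nor infinitely many factors.

\begin{corollary}
Let $\Gamma_1,\Gamma_2$ be nontrivial countable groups. The orbit relation of
every free ergodic p.m.p.\ action of $\Gamma_1*\Gamma_2$ is richly ergodic.
\end{corollary}

\begin{proof}
The orbit relation is the free product of the orbit relations of $\Gamma_1$ and
$\Gamma_2$. If one of the groups is infinite, apply Theorem~\ref{thm:free}. If
both are finite, join the least point of each $\Gamma_i$-orbit to the other
points of that orbit, for $i=1,2$. This gives a treeing, and
Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
By (d), each $S_n$ in the proofs of Theorems \ref{thm:main} and \ref{thm:free}
contains $E_{T_n}$ for some ergodic automorphism $T_n$, and then
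$R_n\perp E_{T_n}$. So $(R_n)$ is \emph{strongly increasing} in Kechris's sense.
In particular we also recover the finer statement obtained in Dai's proof: every
non-hyperfinite ergodic treeable p.m.p.\ relation has a strongly increasing
exhaustion.
\end{remark}

\end{document}
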